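# A sign trick for kernelizing $q$-Coloring by deletion distance to a matching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haviv and Rabinovich proved that $q$-Coloring, parameterized by the size $k$ of a vertex set whose removal leaves maximum degree at most 1, has a kernel with $O(k^{2q-3})$ vertices and $O(k^{2q-3}\log k)$ bits. We give a short, self-contained proof with no polynomials, determinants or vector encodings of colors. It consists of a parity count and one new observation: if the colors are named $-1,1,2,\dots,q-1$, a change of sign turns the obstruction to coloring an edge into an ordinary rainbow set of size $2q-2$.

## 1. The theorem, previous work, and what is new

Fix $q\ge3$. An instance of *$q$-Coloring on Independent Edge $+\,k$v graphs* is a graph $G$ with a set $X$ of $k$ vertices such that $G-X$ is a disjoint union of edges and isolated vertices. The question is whether $G$ has a proper $q$-coloring. A *kernel* is a polynomial-time algorithm that outputs an equivalent instance whose size is bounded in terms of $k$.

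**Theorem** (Haviv and Rabinovich [1]). *For every $q\ge3$, this problem has a kernel with $O(k^{2q-3})$ vertices and bit-size $O(k^{2q-3}\log k)$.*

**Previous work.** When $G-X$ is edgeless, Jansen and Kratsch [2] gave a kernel with $O(k^q)$ vertices. Jansen and Pieterse [4] improved this to $O(k^{q-1})$ by expressing constraints as low-degree polynomials and keeping a basis.

For the present problem, Schalken [6] gave a kernel of bit-size $O(k^{2q-2})$ and excluded bit-size $O(k^{2q-3-\varepsilon})$ for every $\varepsilon>0$ unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$. He proved the theorem for $q\in\{3,4\}$ using polynomials found by computer. Haviv and Rabinovich constructed suitable polynomials for all $q$. They encode the colors by a "palette" of vectors with prescribed independence properties, and combine two determinant polynomials into a third of degree $2q-3$. Theirs is the simplest earlier proof I know, although I could not search the literature while writing.

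**What is new.** The contribution is the proof, and specifically the signed labeling $(*)$ in Section 3. It shows that the edges of $G-X$ need no algebraic construction of their own. The elementary lemma that handles a single vertex also handles an edge, when applied to two copies of $X$.

**What is borrowed.** The lemma in Section 2 is known in substance: up to a constant factor, it underlies the kernel of [4]. Our proof of it uses the inclusion matrix of Lovász [5], which was applied to kernelization in [3], and the door count from the usual proof of Sperner's lemma. The two obstructions to extending a coloring of $X$, and the plan of keeping a few small subgraphs that witness them, come from [6] and are also used in [1]. No cited result is needed below.

## 2. Preserving rainbow sets

An *$r$-labeling* of a set $U$ is a map $\lambda:U\to L$ with $|L|=r$. An $r$-element set $e\subseteq U$ is *rainbow* if $\lambda(e)=L$.

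**Lemma.** *Fix $r\ge2$. Given a set $U$ and a family $\mathcal H$ of $r$-element subsets of $U$, one can compute in polynomial time a subfamily $\mathcal H'$ of size at most $\binom{|U|}{r-1}$ with the following property. Under every $r$-labeling of $U$, if $\mathcal H$ has a rainbow member, then so does $\mathcal H'$.*

*Proof.* Form the matrix over $\mathbb F_2$ with a row for each $e\in\mathcal H$, a column for each $(r-1)$-element set $f\subseteq U$, and entry 1 exactly when $f\subset e$. By Gaussian elimination, choose $\mathcal H'\subseteq\mathcal H$ whose rows form a basis of the row space. Its size is at most the number of columns.

Let $\lambda:U\to L$ be an $r$-labeling and fix $\ell\in L$. Call an $(r-1)$-element set $f$ a *door* if $\lambda(f)=L\setminus\{\ell\}$. A rainbow set contains exactly one door. If a non-rainbow $r$-element set contains a door, then its remaining element repeats a label of that door, so it contains exactly two doors.

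Thus the entries of row $e$ in the door columns sum to 1 in $\mathbb F_2$ if and only if $e$ is rainbow. This sum is a linear function of the row. If it vanishes on the basis rows, it vanishes on all rows. ∎

## 3. Proof of the theorem

For a vertex $v\notin X$, let $N(v)$ be the set of its $G$-neighbors in $X$. For $S,T\subseteq X$, write
$$[S,T]=(S\times\{+1\})\cup(T\times\{-1\}).$$
This subset of $X\times\{\pm1\}$ has $|S|+|T|$ elements, even if $S$ and $T$ overlap.

### The algorithm

Form the following two families. For each member, fix one subgraph of $G$ as its *witness*.

- $\mathcal A$ consists of the $q$-element sets $S$ such that $S\subseteq N(v)$ for some $v\notin X$. The witness consists of the $q$ edges from one such $v$ to $S$.
- $\mathcal B$ consists of the sets $[S,T]$ with $|S|=|T|=q-1$ such that $S\subseteq N(u)$ and $T\subseteq N(v)$ for some edge $uv$ of $G-X$. The witness consists of one such edge $uv$, the edges from $u$ to $S$, and the edges from $v$ to $T$.

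Apply the lemma to $\mathcal A$ with $U=X$ and $r=q$, and to $\mathcal B$ with $U=X\times\{\pm1\}$ and $r=2q-2$. This gives subfamilies with
$$|\mathcal A'|\le\binom{k}{q-1},\qquad |\mathcal B'|\le\binom{2k}{2q-3}.$$
Output $(G',X)$, where $G'$ is the union of $G[X]$ and the witnesses of the members of $\mathcal A'$ and $\mathcal B'$.

### Time and size

Since $q$ is fixed, both families can be listed in polynomial time, so the algorithm is polynomial. The output is a valid instance because $G'-X$ is a subgraph of $G-X$.

The graph $G[X]$ has $k$ vertices and at most $\binom k2$ edges. Each witness adds at most 2 vertices and $2q-1$ edges. As $2\le q-1\le 2q-3$, the graph $G'$ has $O(k^{2q-3})$ vertices and edges. After renumbering the vertices, listing them and the edges takes $O(k^{2q-3}\log k)$ bits.

### Correctness

If $G$ is $q$-colorable, so is its subgraph $G'$. Conversely, let $c$ be a proper $q$-coloring of $G'$. It is proper on $G[X]$, and we show that $c|_X$ extends to each component of $G-X$. Call a color *free* for $v\notin X$ if it is not in $c(N(v))$.

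**Vertices.** No $S\in\mathcal A'$ is rainbow under $c|_X$, since some vertex of $G'$ is adjacent in $G'$ to all of $S$. By the lemma, no member of $\mathcal A$ is rainbow. Hence every vertex of $G-X$ has a free color. In particular, the isolated vertices of $G-X$ can be colored.

**Edges.** It follows that an edge $uv$ of $G-X$ can be colored unless $u$ and $v$ each have exactly one free color and it is the same color. Suppose this happens. Rename the $q$ colors as
$$-1,\ 1,\ 2,\ \dots,\ q-1,$$
with $-1$ the common free color. Then there are $(q-1)$-element sets $S\subseteq N(u)$ and $T\subseteq N(v)$ with $c(S)=c(T)=\{1,\dots,q-1\}$. Label $X\times\{\pm1\}$ by
$$\lambda(x,\sigma)=\sigma\cdot c(x).\tag{$*$}$$
This is a $(2q-2)$-labeling with label set $\{\pm1,\dots,\pm(q-1)\}$, and $[S,T]\in\mathcal B$ is rainbow. By the lemma, some $[S',T']\in\mathcal B'$ is rainbow.

No color is smaller than $-1$. So in $[S',T']$ the labels $2,\dots,q-1$ must come from $S'\times\{+1\}$, and their negatives from $T'\times\{-1\}$. Each of $S'$ and $T'$ therefore consists of $q-2$ vertices colored $2,\dots,q-1$ and one further vertex, say $s\in S'$ and $t\in T'$. These account for the two remaining labels:
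$$\{c(s),-c(t)\}=\{1,-1\}.$$
Hence $c(s)=c(t)\in\{\pm1\}$, and $c(S')=c(T')$ is a set of $q-1$ colors.

The witness of $[S',T']$ lies in $G'$. It has two adjacent vertices, one joined to all of $S'$ and the other to all of $T'$. Under $c$, both must have the one color missing from $c(S')=c(T')$. This contradicts the properness of $c$.

So $c|_X$ extends to every component of $G-X$, and $G$ is $q$-colorable. ∎

## 4. Comparison with the earlier proof

Both proofs select witnesses by computing a basis. To justify the selection, [1] defines palettes, proves that they exist, and proves three lemmas constructing polynomials of degrees $q-1$, $q-2$ and $2q-3$. Here the door count and the labeling $(*)$ replace all of that.

The algorithm is simpler as well. It row-reduces set-inclusion matrices modulo 2 and never represents a color. Colors appear only in the analysis, where we may name them to suit the one edge that is assumed to fail.

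Nothing is lost quantitatively. We keep at most $\binom{2k}{2q-3}$ edge witnesses, while the corresponding bound stated in [1] is $(qk)^{2q-3}+1$.

## References

1. I. Haviv and D. Rabinovich. A near-optimal kernel for a coloring problem. arXiv preprint, April 2025.
2. B. M. P. Jansen and S. Kratsch. Data reduction for graph coloring problems. *Information and Computation* 231:70–88, 2013.
3. B. M. P. Jansen and A. Pieterse. Sparsification upper and lower bounds for graph problems and not-all-equal SAT. *Algorithmica* 79, 2017.
4. B. M. P. Jansen and A. Pieterse. Optimal data reduction for graph coloring using low-degree polynomials. *Algorithmica* 81(10):3865–3889, 2019.
5. L. Lovász. Chromatic number of hypergraphs and linear algebra. *Studia Scientiarum Mathematicarum Hungarica* 11, 1976.
6. M. M. R. Schalken. *Efficient Kernels for $q$-Coloring*. M.Sc. thesis, Technische Universiteit Eindhoven, 2020.
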